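\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the asymptotic prime power conjecture]{A short proof of the asymptotic prime power conjecture for perfect difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peluse's theorem that asymptotically $\frac{N}{\log N}$ of the integers up to $N$ are orders of perfect difference sets. The proof also saves a power of $\log N$ in the error term.
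\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call $D\subset\Z/v\Z$ a \textit{perfect difference set} if the differences $d-d'$ of distinct elements of $D$ run through the nonzero residues exactly once each. The set $\{0,1,3,9\}\subset\Z/13\Z$ is an example. Writing $|D|=n+1$ and counting differences gives $v=n^2+n+1$, and $n$ is called the \textit{order} of $D$. The translates of $D$ are the lines of a cyclic projective plane of order $n$.

Every prime power occurs as an order, by a theorem of Singer~\cite{Singer}. The converse has been open since the work of Hall~\cite{Hall} and of Evans and Mann~\cite{EM}.

\begin{conjecture}[The prime power conjecture]
If a perfect difference set has order $n\geq 2$, then $n$ is a power of a prime.
\end{conjecture}

Gordon~\cite{Gordon} has checked this for $n\leq 2\cdot 10^{10}$. Peluse~\cite{Peluse} proved that the number of orders up to $N$ is $(1+o(1))\frac{N}{\log N}$, as the conjecture predicts. Her proof combines sieve methods with mean values of quadratic $L$-functions and two delicate lattice point counts on hyperboloids, both resting on the equidistribution of roots of quadratic congruences. Its relative error term is $O(\exp(-C\frac{\log_5N}{\log_6N}))$, where $\log_k$ is the $k$-fold iterated logarithm.

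We give a much shorter proof of her theorem, in the following sharper form.

\begin{theorem}\label{thm:main}
The number of $n\leq N$ for which $\Z/(n^2+n+1)\Z$ contains a perfect difference set is
\[
\frac{N}{\log N}+O\left(\frac{N}{(\log N)^{17/16}}\right).
\]
\end{theorem}

There are two simplifications. First, the fixed points of a multiplier form a subplane, and this turns most of the case where $n^2+n+1$ is composite into elementary counting. Second, when $n^2+n+1$ is prime we sieve matrices in $\SL_2(\Z)$, treating primality and quartic residuosity together in one sieve. The only exponential sums needed are ordinary Kloosterman sums.

We use no result from~\cite{Peluse}, but we take two ideas from it: to feed Mann's quadratic residue condition into an upper bound sieve, and to treat prime values of $n^2+n+1$ through quartic residues, sums of two squares, and forms of discriminant $12$. Multipliers that act trivially on a subgroup have long been used to exclude individual orders; see~\cite{EM,Ostrom,Gordon}. Sieving on $\SL_2(\Z)$ and on ternary quadrics is also an established technique~\cite{FI-hyp,LS}.

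Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:outline} outlines the proof. The two cases of the argument occupy Sections~\ref{sec:comp} and~\ref{sec:prime}. A lattice point count needed in the second case is proved in Section~\ref{sec:count}.

\section{Notation and preliminaries}\label{sec:prelim}

The letters $p,q,q',\ell$ are reserved for primes, $N$ is large, and $e(x):=e^{2\pi ix}$. We write $\tau$, $\omega$, and $\vp$ for the usual arithmetic functions, and use the bounds $2^{\omega(k)}\leq\tau(k)\ll_\ve k^\ve$ and $\vp(k)\gg_\ve k^{1-\ve}$ freely. We always put
\[
v:=n^2+n+1.
\]
Thus $v$ is odd and coprime to $n(n+1)$. The congruence $v\equiv0\Mod{k}$ has at most $2^{\omega(k)}$ solutions $n$ modulo $k$.

Let $S(N)$ be the set of $n\in(\sqrt N,N]$ that are orders of perfect difference sets and are neither primes nor squares. By Singer's theorem, the quantity in Theorem~\ref{thm:main} equals $\pi(N)+\#S(N)+O(\sqrt N)$. In view of the prime number theorem, our task is to show that
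\begin{equation}\label{eq:goal}
\#S(N)\ll\frac{N}{(\log N)^{17/16}}.
\end{equation}

\begin{theorem}[Hall,~\cite{Hall}]\label{thm:hall}
If $D$ is a perfect difference set of order $n$ and $p\mid n$, then $pD:=\{pd:d\in D\}$ is a translate of $D$.
\end{theorem}

Since $\gcd(|D|,v)=1$, exactly one translate of $D$ has elements summing to zero. We always take $D$ to be this translate. Then the group of \textit{multipliers}
\[
M:=\{t\in(\Z/v\Z)^\times:tD=D\}
\]
contains every prime factor of $n$. The next lemma is classical~\cite{Hall,EM,Ostrom}. Its inequality is Bruck's bound for subplanes, and its second part goes back to Mann~\cite{Mann}. We include the proof.

\begin{lemma}\label{lem:sub}
Let $D$ be a perfect difference set of order $n\geq2$.
\begin{enumerate}
\item If $t\in M$ and $t\neq1$, then $\gcd(t-1,v)=m^2+m+1$ for an integer $0\leq m\leq\sqrt n$.
\item If $n$ is not a square, then $|M|$ is odd. In particular, every prime factor of $n$ is then a fourth power modulo $v$.
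\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $F:=\{x\in\Z/v\Z:tx=x\}$ is proper and has order $\gcd(t-1,v)$. If $F=\{0\}$, take $m=0$. Suppose that $F\neq\{0\}$. If $x=d-d'$ is a nonzero element of $F$, with $d,d'\in D$, then also $x=td-td'$, so $d,d'\in F$ by uniqueness. Hence $D\cap F$ is a perfect difference set in $F$, of some order $m<n$, and $|F|=m^2+m+1$. The same observation shows that the $n-m$ elements of $D\setminus F$ lie in distinct nonzero cosets of $F$. Therefore
\begin{equation}\label{eq:cosets}
n-m\leq\frac{v}{|F|}-1=\frac{(n-m)(n+m+1)}{m^2+m+1},
\end{equation}
which says that $m^2\leq n$.

If $|M|$ is even, choose $t\in M$ of order $2$. Given $x\notin F$, write $x-tx=d-d'$ with $d,d'\in D$. Multiplying by $-t$ gives $x-tx=td'-td$, so $d'=td$ and $x-d\in F$. Thus every nonzero coset of $F$ meets $D$. As $v-1>|D|$, this forces $F\neq\{0\}$. Equality then holds in~\eqref{eq:cosets}, and so $n=m^2$.
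\end{proof}

We need two standard analytic tools. The first is Selberg's upper bound sieve; see~\cite[Chapter~7]{FI} or~\cite[Chapter~4]{HR}.

\begin{lemma}\label{lem:sieve}
Let $\cA$ be a finite set whose elements carry nonnegative weights, let $\cP$ be a set of primes not exceeding $\xi\geq2$, and let $\cA_\ell\subset\cA$ for each $\ell\in\cP$. Suppose that, for every product $m\geq1$ of distinct primes from $\cP$, the weight of $\bigcap_{\ell\mid m}\cA_\ell$ is
\[
X\prod_{\ell\mid m}g(\ell)+r_m,
\]
where $X>0$, $0\leq g(\ell)\leq\min(\frac12,\frac5\ell)$, and $|r_m|\leq m^3R$. Then the weight of $\cA\setminus\bigcup_{\ell\in\cP}\cA_\ell$ is
\[
\ll X\exp\Big(-\sum_{\ell\in\cP}g(\ell)\Big)+\xi^{12}R.
\]
\end{lemma}

The last term bounds the usual remainder $\sum_{m\leq\xi^2}3^{\omega(m)}|r_m|$. In both of our applications, $\xi:=N^{1/100}$. The second tool is Weil's bound for Kloosterman sums~\cite[Corollary~11.12]{IK}:
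\begin{equation}\label{eq:weil}
K(r,s;c):=\sum_{\substack{x,y\Mod{c}\\ xy\equiv1\Mod{c}}}e\left(\frac{rx+sy}{c}\right)
\quad\text{satisfies}\quad |K(r,s;c)|\leq\tau(c)\gcd(r,s,c)^{1/2}c^{1/2}.
\end{equation}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

Let $p$ be the least prime factor of $n\in S(N)$, and let $h$ be its order modulo $v$. Few values of $v$ have a large proper divisor of the shape given by Lemma~\ref{lem:sub}(1). For the remaining $n$, the prime $p$ has the same order $h$ modulo every large prime $q\mid v$, so $h\mid q-1$. Moreover, $D$ is almost a union of orbits of length $h$, so $h$ divides an integer close to $n$. Since $h$ is usually large, these congruences are rarely satisfied unless $v$ is a prime times a product of very small primes. If $v$ has a very small prime factor, or if $v\equiv3\Mod{4}$, then Lemma~\ref{lem:sub}(2) forbids half of all primes from dividing $n$. A sieve of dimension $\frac32$ disposes of these cases.

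This leaves the $n$ for which $v$ is a prime congruent to $1$ modulo $4$. Writing $v$ as a sum of two squares attaches to $n$ a matrix in $\SL_2(\Z)$ with entries of size $O(\sqrt N)$. The primality of $v$ excludes a proportion of about $\frac4\ell$ of all matrices modulo each $\ell\equiv1\Mod{12}$. If $\ell\equiv1\Mod{24}$, then the rule that $\ell$ can divide $n$ only when it is a fourth power modulo $v$ excludes a further proportion of about $\frac1{2\ell}$. The resulting sieve has dimension $\frac44+\frac1{16}=\frac{17}{16}$.

\section{$n^2+n+1$ is composite or congruent to $3$ modulo $4$}\label{sec:comp}

The aim of this section is the following bound.

\begin{proposition}\label{prop:comp}
We have
\[
\#\{n\in S(N):v\text{ is composite or }v\equiv3\Mod{4}\}\ll\frac{N}{(\log N)^{4/3}}.
\]
\end{proposition}

Set $Y:=(\log N)^6$ and $Z:=(\log N)^{100}$. For $n\in S(N)$, let $p\leq\sqrt N$ be the least prime factor of $n$, and let $h$ be the order of $p$ modulo $v$. We call $n$ \textit{typical} if
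\begin{enumerate}
\item[(a)] $v$ has no divisor $m^2+m+1>Y$ with $0\leq m\leq\sqrt N$, and
\item[(b)] for each $q\mid v$ with $Z<q\leq N$, the order of $p$ modulo $q$ exceeds $q^{1/5}$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
All but $O(N/(\log N)^2)$ elements of $S(N)$ are typical.
\end{lemma}

\begin{proof}
For a given $1\leq m\leq\sqrt N$, there are $\ll m^{1/3}\cdot N/m^2$ integers $n\leq N$ with $m^2+m+1\mid v$. Summing over $m\gg\sqrt Y$ shows that (a) fails for $\ll NY^{-1/3}=N/(\log N)^2$ values of $n$.

For (b) we use the familiar count of primes modulo which a given integer has small order, as in~\cite{Hooley}. Fix $p$ and a range $U<q\leq2U$. If the order of $p$ modulo $q$ is at most $q^{1/5}$, then $q$ divides $\prod_{k\leq(2U)^{1/5}}(p^k-1)$, which has $\ll U^{2/5}\log N$ prime factors. Each pair $(p,q)$ confines $n$ to at most two classes modulo $pq$. Summing over $p$ and over $U=2^jZ\leq N$, we find that (b) fails for
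\[
\ll\sum_U\sum_{p\leq\sqrt N}U^{2/5}(\log N)\left(\frac{N}{pU}+1\right)\ll\frac{N(\log N)^2}{Z^{3/5}}+N^{9/10}\log N
\]
values of $n$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $n\in S(N)$ be typical.
\begin{enumerate}
\item If $q\mid v$ and $q>Z$, then $h\mid q-1$. If also $q\leq N$, then $h>q^{1/5}$.
\item We have $h\mid n+1-r$ for some $0\leq r\leq Y^2$. If $v$ has no prime factor up to $Y$, then we can take $r\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sub}(1) and (a), we have $\gcd(p^k-1,v)\leq Y$ whenever $h\nmid k$. Hence the order of $p$ modulo any prime factor $q>Z$ of $v$ is exactly $h$. With (b), this gives (1).

Multiplication by $p$ permutes $D$. If the orbit of $x\in D$ has length $k<h$, then the additive order of $x$ divides $\gcd(p^k-1,v)$, and so is at most $Y$. A cyclic group has at most $Y^2$ such elements, and if $v$ has no prime factor up to $Y$, then the only one is $0$. All other orbits have length $h$, which gives (2).
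\end{proof}

We now treat in turn prime factors of $v$ of medium, large, and small size.

\begin{lemma}\label{lem:medium}
There are $O(N/(\log N)^2)$ typical $n\in S(N)$ for which $v$ has a prime factor in $(Z,N^{9/10}]$.
\end{lemma}

\begin{proof}
Let $q$ be such a factor, and take $r$ from Lemma~\ref{lem:orbits}. Given $q$, there are $\ll q^{1/30}$ choices for the divisor $h$ of $q-1$. Given $q$, $h$, and $r$, the integer $n$ lies in at most two classes modulo $qh>q^{6/5}$. The number of $n$ is therefore
\[
\ll Y^2\sum_{Z<q\leq N^{9/10}}q^{1/30}\left(\frac{N}{q^{6/5}}+1\right)\ll Y^2\left(\frac{N}{Z^{1/6}}+N^{93/100}\right)\ll\frac{N}{(\log N)^2}.\qedhere
\]
\end{proof}

In the next proof we look at the sum of two factors modulo $h^2$, a device familiar from primality testing~\cite{BLS}.

\begin{lemma}\label{lem:large}
There are $O(N^{19/20})$ typical $n\in S(N)$ for which $v$ is composite and has no prime factor up to $N^{9/10}$.
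\end{lemma}

\begin{proof}
Since $v\leq3N^2$, we must have $v=qq'$ with $N^{9/10}<q\leq q'\leq3N^{11/10}$. Also $q\leq N$, because $v<(n+1)^2$. By Lemma~\ref{lem:orbits}, we have $h>N^{9/50}$, and $h$ divides $q-1$, $q'-1$, and some $u\in\{n,-n-1\}$. For either choice of $u$ we have $v=u^2+u+1$. Hence
\[
j:=q+q'-u-2=u^2-(q-1)(q'-1)
\]
is divisible by $h^2$. It is positive, as $q+q'\geq2\sqrt v>2n+1$, and it is $O(N^{11/10})$. The number of possible values of $j$ is thus
\[
\ll\sum_{h>N^{9/50}}\frac{N^{11/10}}{h^2}\ll N^{23/25}.
\]
Substituting $q+q'=u+j+2$ into $(q'-q)^2=(q+q')^2-4v$ gives
\[
(3u-j)^2+3(q'-q)^2=4j(j+3).
\]
A positive integer $k$ has $O(\tau(k))$ representations by the form $x^2+3y^2$. So each $j$ arises from $O_\ve(N^\ve)$ values of $u$, and $u$ determines $n$.
\end{proof}

\begin{lemma}\label{lem:small}
There are $O(N/(\log N)^{4/3})$ integers $n\in S(N)$ such that $v$ has no prime factor in $(Z,N^{9/10}]$, and either $v$ has a prime factor up to $Z$ or $v\equiv3\Mod{4}$.
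\end{lemma}

\begin{proof}
In the first case let $k\leq Z$ be a prime factor of $v$, and in the second let $k=4$. In both cases $n$ lies in one of at most two classes modulo $k$. Let $\chi$ be the nonprincipal real character modulo $k$. Then $\chi(\ell)=1$ for every odd prime $\ell\mid n$. Indeed, $\ell$ is a square modulo $v$ by Lemma~\ref{lem:sub}(2), which settles the first case. In the second, reciprocity for the Jacobi symbol gives $1=(\frac{\ell}{v})=\chi(\ell)(\frac{v}{\ell})=\chi(\ell)$.

Fix $k$ and a class modulo $k$, and let $\cA$ consist of the $n\leq N$ in that class, each with weight $1$. For $Z<\ell\leq\xi$, let $\cA_\ell$ consist of the $n\in\cA$ such that $\ell\mid v$, or such that $\ell\mid n$ and $\chi(\ell)=-1$. The integers we are counting avoid every $\cA_\ell$. The hypotheses of Lemma~\ref{lem:sieve} hold with $X=N/k$, $R=1$, and
\[
g(\ell)=\frac1\ell\left(1+\left(\frac{\ell}{3}\right)+\frac{1-\chi(\ell)}{2}\right).
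\]
The elementary bound $L(s,\chi)\ll\log k$ for real $s>1$ gives
\[
\sum_{\ell\leq\xi}\frac{\chi(\ell)}{\ell}=\log L\left(1+\frac1{\log\xi},\chi\right)+O(1)\leq\log\log Z+O(1).
\]
By Mertens' estimates, it follows that $\sum_{Z<\ell\leq\xi}g(\ell)\geq\frac32\log\log N-O(\log\log Z)$. Applying the sieve and summing over $k$, we bound the number of $n$ by
\[
\ll\sum_{k\leq Z}\left(\frac{N(\log Z)^{O(1)}}{k(\log N)^{3/2}}+\xi^{12}\right)\ll\frac{N}{(\log N)^{4/3}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Lemmas~\ref{lem:typical} and~\ref{lem:medium}, we may assume that $n$ is typical and that $v$ has no prime factor in $(Z,N^{9/10}]$. Lemma~\ref{lem:small} counts the $n$ for which $v\equiv3\Mod{4}$ or $v$ has a prime factor up to $Z$. Lemma~\ref{lem:large} counts the remaining $n$ with $v$ composite.
\end{proof}

\section{$n^2+n+1$ is a prime congruent to $1$ modulo $4$}\label{sec:prime}

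It remains to prove the following bound.

\begin{proposition}\label{prop:prime}
We have
\[
\#\{n\in S(N):v\text{ is prime and }v\equiv1\Mod{4}\}\ll\frac{N}{(\log N)^{17/16}}.
\]
\end{proposition}

Put $T:=\lceil5\sqrt N\rceil$ and
\[
\cB:=\left\{\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z):1\leq c\leq T\text{ and }|a|,|d|\leq8c\right\}.
\]
We give each $\gamma\in\cB$ the weight $T/\vp(c)\geq1$. The sieve will require the following count, which is proved in Section~\ref{sec:count}.

\begin{lemma}\label{lem:count}
Uniformly for $m\geq1$ and integers $a_0,c_0,d_0$ with $\gcd(c_0,m)=1$, the total weight of the $\gamma\in\cB$ with $(a,c,d)\equiv(a_0,c_0,d_0)\Mod{m}$ is
\[
\frac{256T^2}{m^3}+O(T^{5/3}).
\]
\end{lemma}

To any $\gamma\in\SL_2(\Z)$ we attach the complex numbers
\[
P:=a+bi,\qquad Q:=c+di,\qquad\alpha:=P+\sqrt3\,Q,\qquad\beta:=P-\sqrt3\,Q.
\]

\begin{lemma}\label{lem:param}
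If $1\leq n\leq N$ and $v$ is a prime congruent to $1$ modulo $4$, then there are $\gamma\in\cB$ and $\lambda\in\Z[i]$ with $|\lambda|^2=v$ such that
\begin{equation}\label{eq:param}
\alpha\bar\beta=4n+2+2\sqrt3\,i\qquad\text{and}\qquad\alpha\beta=4\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=x^2+y^2$. Since $x$ and $y$ have opposite parity, we may assume that $y\equiv n\Mod{2}$. The form
\[
f(s,t):=(2n+1+2y)s^2+4xst+(2n+1-2y)t^2
\]
has discriminant $16v-4(2n+1)^2=12$. By reduction theory, every integral form of discriminant $12$ is $\SL_2(\Z)$-equivalent to $s^2-3t^2$ or to $3t^2-s^2$. The latter takes no value congruent to $1$ modulo $4$, whereas $f(1,0)\equiv1\Mod{4}$. Hence $f(s,t)=(as+bt)^2-3(cs+dt)^2$ for some $\gamma\in\SL_2(\Z)$. For this matrix,
\[
\alpha\bar\beta=|P|^2-3|Q|^2+2\sqrt3\,i(ad-bc)=f(1,0)+f(0,1)+2\sqrt3\,i
\]
and $\alpha\beta=P^2-3Q^2=f(1,i)$. This gives~\eqref{eq:param} with $\lambda=y+xi$.

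We now move $\gamma$ into $\cB$. The substitution $(P,Q)\mapsto(2P+3Q,P+2Q)$ is invertible and preserves $\SL_2(\Z)$. It multiplies $\alpha$ by $2+\sqrt3$ and divides $\beta$ by $2+\sqrt3$, so it preserves~\eqref{eq:param}. As $(2+\sqrt3)^2<14$, we can arrange that $2|\beta|\leq|\alpha|\leq28|\beta|$. Then
\[
|P|\leq\frac34|\alpha|,\qquad\frac{|\alpha|}{4\sqrt3}\leq|Q|\leq\frac{\sqrt3}{4}|\alpha|,\qquad|\alpha|^2\leq28|\alpha\beta|\leq112(N+1).
\]
In particular $|P|\leq3\sqrt3\,|Q|$ and $|Q|\leq T$. The substitution $(P,Q)\mapsto(iP,iQ)$ also preserves $\SL_2(\Z)$ and these inequalities, and it preserves~\eqref{eq:param} after changing the sign of $\lambda$. Using it, we can arrange that $c\geq|d|$. Then $1\leq c\leq T$ and $|a|\leq3\sqrt6\,c\leq8c$.
\end{proof}

Next we record a special case of quartic reciprocity, with its usual proof by Gauss sums.

\begin{lemma}\label{lem:quartic}
Let $v\equiv1\Mod{4}$ be prime, and let $\lambda\in\Z[i]$ satisfy $|\lambda|^2=v$. Suppose that $\ell\equiv1\Mod{8}$ divides $v-1$ and is a fourth power modulo $v$. Then $\lambda^{(\ell-1)/2}\equiv1\Mod{\ell}$.
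\end{lemma}

\begin{proof}
Let $\psi$ be a character of order $4$ modulo $v$, let $G:=\sum_{x\bmod v}\psi(x)e(x/v)$, and let $J:=\sum_{x\bmod v}\psi(x)\psi(1-x)\in\Z[i]$. The standard identities for Gauss and Jacobi sums~\cite[Chapters~8 and~9]{IR} give $|J|^2=|G|^2=v$ and $G^4=vJ^2$. Modulo $\ell$ in the ring $\Z[i,e(1/v)]$, the element $G$ is invertible and $G^\ell\equiv\bar\psi(\ell)G=G$. Therefore
\[
1\equiv G^{\ell-1}=(vJ^2)^{(\ell-1)/4}\equiv J^{(\ell-1)/2}\Mod{\ell},
\]
and the congruence between the outer terms holds in $\Z[i]$. Finally, $\lambda$ is a power of $i$ times $J$ or $\bar J$, and $4$ divides $(\ell-1)/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
For each $n$ being counted, choose $\gamma\in\cB$ by Lemma~\ref{lem:param}. Distinct $n$ give distinct $\gamma$ by~\eqref{eq:param}, so it is enough to bound the total weight of the chosen matrices.

Let $\cP$ be the set of primes $\ell\leq\xi$ with $\ell\equiv1\Mod{12}$. For each $\ell\in\cP$, fix $\iota,\sigma\in\F_\ell$ with $\iota^2=-1$ and $\sigma^2=3$. The change of coordinates
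\[
\begin{pmatrix}A&B\\C&E\end{pmatrix}:=\begin{pmatrix}1&\sigma\\1&-\sigma\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&1\\\iota&-\iota\end{pmatrix}
\]
identifies $\SL_2(\F_\ell)$ with the set of matrices over $\F_\ell$ satisfying $AE-BC=4\sigma\iota$. Let $\Omega_\ell$ be the set of elements of $\SL_2(\F_\ell)$ that have $c\neq0$ and satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $ABCE=0$;
\item[(ii)] $\ell\equiv1\Mod{24}$, $AE=2+2\sigma\iota$, and $AC$ is a quadratic nonresidue.
\end{enumerate}

No chosen matrix reduces into $\Omega_\ell$. To see this, note that $A,B,C,E$ are the images of $\alpha,\bar\alpha,\beta,\bar\beta$ under the homomorphism $\Z[i,\sqrt3]\to\F_\ell$ sending $i$ to $\iota$ and $\sqrt3$ to $\sigma$. By~\eqref{eq:param}, we have $ABCE=16v$, which is nonzero since $v$ is a prime exceeding $N$. So (i) fails. If $\ell\equiv1\Mod{24}$ and $AE=2+2\sigma\iota$, then $\ell\mid n$ by~\eqref{eq:param}. Hence $\ell\mid v-1$, and $\ell$ is a fourth power modulo $v$ by Lemma~\ref{lem:sub}(2). Since $AC$ is the image of $4\lambda$, Lemma~\ref{lem:quartic} and Euler's criterion show that $AC$ is a square. So (ii) fails too.

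We now compute $|\Omega_\ell|$, at first ignoring the condition $c\neq0$. There are $\ell^3-\ell$ matrices in all. Of these, $(\ell-2)(\ell-1)^2$ have $ABCE\neq0$, as one sees by first choosing the value of $AE$. So (i) holds for $(4\ell-2)(\ell-1)$ matrices. If $AE=2+2\sigma\iota$, then $BC=2-2\sigma\iota$ and $ABCE=16\neq0$, so $A$ and $C$ are arbitrary nonzero elements and they determine $E$ and $B$. Thus (ii) holds for $\frac12(\ell-1)^2$ further matrices when $\ell\equiv1\Mod{24}$. Only $O(\ell)$ of the matrices satisfying (i) or (ii) have $c=0$. Indeed, once $c=0$ and $a=d^{-1}$ are fixed, each of $A,B,C,E$ is a nonconstant linear function of $b$, which leaves at most six values of $b$. Consequently,
\[
g(\ell):=\frac{|\Omega_\ell|}{\ell^3}=\frac4\ell+\frac{1_{\ell\equiv1\Mod{24}}}{2\ell}+O\left(\frac1{\ell^2}\right)\qquad\text{and}\qquad g(\ell)\leq\frac{9}{2\ell}<\frac12.
\]
Mertens' theorem for progressions gives $\sum_{\ell\in\cP}g(\ell)=\frac{17}{16}\log\log N+O(1)$.

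Take $\cA:=\cB$, and let $\cA_\ell$ be the set of $\gamma\in\cB$ that reduce into $\Omega_\ell$. An element of $\SL_2(\F_\ell)$ with $c\neq0$ is determined by $(a,c,d)$. So, for a product $m$ of distinct primes from $\cP$, the set $\bigcap_{\ell\mid m}\cA_\ell$ is a disjoint union of $\prod_{\ell\mid m}|\Omega_\ell|\leq m^3$ of the classes considered in Lemma~\ref{lem:count}. Lemma~\ref{lem:sieve} therefore applies with $X=256T^2$ and $R\ll T^{5/3}$. It shows that the chosen matrices have total weight
\[
\ll\frac{N}{(\log N)^{17/16}}+N^{12/100+5/6}\ll\frac{N}{(\log N)^{17/16}}.\qedhere
\]
\end{proof}

Propositions~\ref{prop:comp} and~\ref{prop:prime} together give~\eqref{eq:goal}, and hence Theorem~\ref{thm:main}.

\section{The lattice point count}\label{sec:count}

We finish by proving Lemma~\ref{lem:count}. The argument is the standard way of counting points on a modular hyperbola; see the survey~\cite{Shparlinski}.

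\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $1\leq c\leq T$ with $c\equiv c_0\Mod{m}$, so that $\gcd(c,m)=1$. Let $I$ and $I'$ be the sets of integers in $[-8c,8c]$ congruent to $a_0$ and $d_0$ modulo $m$, respectively. Each has $16c/m+O(1)$ elements. The matrices to be counted with this value of $c$ correspond to the pairs $(a,d)\in I\times I'$ with $ad\equiv1\Mod{c}$. By orthogonality, their number is
\[
\frac1{c^2}\sum_{r,s\Mod{c}}K(r,s;c)\sum_{a\in I}e\left(-\frac{ra}{c}\right)\sum_{d\in I'}e\left(-\frac{sd}{c}\right).
\]
The term $r=s=0$ contributes $256\vp(c)/m^2+O(1)$.

Let $r'$ and $s'$ be the representatives of $rm$ and $sm$ modulo $c$ in $(-c/2,c/2]$. The map $(r,s)\mapsto(r',s')$ is a bijection on pairs of residues and preserves $\gcd(r,s,c)$. The geometric sums over $a$ and $d$ are $\ll c/(1+|r'|)$ and $\ll c/(1+|s'|)$, respectively. By~\eqref{eq:weil}, the remaining terms contribute
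\[
\ll\tau(c)c^{1/2}\sum_{k\mid c}k^{1/2}\sum_{\substack{|r'|,|s'|\leq c/2\\ k\mid r',\ k\mid s'\\ (r',s')\neq(0,0)}}\frac{1}{(1+|r'|)(1+|s'|)}\ll\tau(c)^2c^{1/2}(\log2c)^2,
\]
since the inner sum is $\ll(\log2c)^2/k$. After multiplying by $T/\vp(c)$, we see that the matrices with this value of $c$ have total weight $256T/m^2+O(Tc^{-1/3})$. Summing over the $T/m+O(1)$ values of $c$ proves the lemma.
\end{proof}

\end{document}
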